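\documentclass[onecolumn,aps,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\title{Exact Schr\"odinger dynamics from a finite real ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smolin's real ensemble interpretation derives quantum mechanics from
interactions among $N$ copies of a system, each carrying one of $P$ values of an
observable and a phase. The derivation needs large occupation numbers, no nodes,
and phases that are already aligned. We give modified rules for the same beables
that need none of these assumptions. For every $N>4P$ and every time dependent
Hamiltonian, a collective variable of the ensemble obeys the Schr\"odinger
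equation exactly. The phases align exponentially fast, up to a small residual
spread. After this transient the relative frequencies stay within $4P/N$ of the
Born probabilities, in every run and for all time.

We also prove two limits on theories of this kind. If a potential can act only
on values that some copy holds, the worst case error is at least
$(P-1)/\max(N,P)$, whatever further beables are allowed. This bound is sharp,
and it shows that our rules are optimal up to a constant factor. If the phases
are aligned exactly, the worst case error in long experiments reaches at least
$1-1/P$ for every finite $N$. Exact alignment must therefore be given up.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper answers three questions about the proposal that a quantum state
describes a finite collection of systems which really exist and interact with
each other.

\begin{enumerate}
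\item Can finitely many copies follow quantum dynamics for an unlimited time,
including through nodes of the wavefunction?
\item Can their phases be brought into alignment dynamically, and should the
alignment be perfect?
\item How many copies does a given accuracy require?
\end{enumerate}

The proposal is Smolin's \cite{Smolin11}. Each of $N$ copies has a value
$a_I\in\{1,\dots,P\}$ and a phase $\phi_I$. The members copy each other's
beables at random, and their phases also move continuously. Smolin showed that
the occupation numbers $n_a$ and the phases combine into a solution of the
Schr\"odinger equation if the $n_a$ can be treated as continuous and members
with equal values have equal phases. He left open whether this alignment is
stable. He also pointed out that the rules fail at nodes, since a value that
nobody holds cannot be copied.

The closest later work is that of Gould and Afshordi \cite{GA}, who extended the
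rules to unaligned phases, keeping the populations continuous. For a class of
extensions they gave evidence of local stability, numerically for two-level
systems and perturbatively for diagonal Hamiltonians. They also found widely
spread initial phases that did not converge. Smolin's later formulation in terms
of variety \cite{Smolin15} yields the Schr\"odinger equation as the leading term
of a large $N$ expansion. For the related theory of many interacting worlds
\cite{HDW}, McKeague and Levin \cite{ML} proved convergence to the oscillator
ground state. Hackebill and Poirier \cite{HP} have recently argued that discrete
theories with interactions local in configuration space fail once branching
spreads the worlds too thinly. We know of no earlier error bound for a finite
ensemble of this kind that is uniform in the state, the Hamiltonian and the
time, and of no matching lower bound.

\subsection{Hypotheses and results}

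We keep Smolin's beables and change the dynamics in three ways.

\begin{itemize}
\item The amplitude of a value depends both on the number of members holding it
and on how tightly their phases cluster. It can then vary continuously, although
$n_a$ is an integer.
\item When a member changes its value, the phases in the groups it leaves and
joins recoil, so that their amplitudes are unchanged.
\item A group whose phases have almost no spread left acquires another member.
At a node a few members remain, with phases that cancel.
\end{itemize}

The answers to our questions are then as follows.

\begin{enumerate}
\item {\it A finite ensemble can obey the Schr\"odinger equation exactly, and
the Born rule to within $4P/N$, for all time (Theorem \ref{main}).}
\item {\it Near alignment can be made a global attractor (Theorem \ref{align}).
Exact alignment is incompatible with accuracy in long experiments, whatever the
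copy rule (Theorem \ref{exact}).}
\item {\it For an error of at most $\epsilon<1-1/P$ in all experiments,
$N\ge 4P/\epsilon$ copies suffice. If potentials act only on occupied values,
$N\ge (P-1)/\epsilon$ copies are necessary (Theorem \ref{lower}).}
\end{enumerate}

\subsection{More about the ingredients}

Our construction borrows two tools. One is the conformal barycentre of Douady
and Earle \cite{DE}. The other is the fact that identical, sinusoidally driven
phases move by M\"obius transformations \cite{WS,MMS}. The two have been used
together in the theory of synchronization \cite{CEM,CHMR}. Like Smolin's, our
copy rates descend from the jump processes of Bell \cite{Bell} and Vink
\cite{Vink}.

The lower bounds develop the idea, due to Hardy \cite{Hardy92} and to Elitzur
and Vaidman \cite{EV}, of probing a path on which there is no particle. They are
also related to the theorems that a model of a quantum system needs infinitely
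many states \cite{Hardy04} and, if Markovian, at least $2P-2$ continuous
variables \cite{Montina}. Those theorems concern exact agreement with quantum
mechanics. Theorem \ref{lower} gives the size of the error, and it allows any
number of continuous variables.

Section II states the rules. Section III derives the Schr\"odinger equation and
the Born rule, and Section IV proves alignment. Section V shows that a single
member follows Bell's process when the ensemble is large. Section VI proves the
lower bounds, and Section VII lists what remains open.

\section{The finite ensemble}

We set $\hbar=1$ and take $P\ge2$. The Hamiltonian $H(t)$ is a piecewise
continuous hermitian $P\times P$ matrix, bounded on bounded time intervals. The
rules contain a rate $\gamma>0$ and a number $K\ge4$, and we assume $N>KP$. The
figures quoted above are for $K=4$. Distributions are compared using
$\|p-p'\|_{\TV}=\frac12\sum_a|p_a-p'_a|$.

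\subsection{Kinematics}

Write $z_I=e^{-i\phi_I}$, and call the $n_a$ members with $a_I=a$ the
{\it class} $a$. By a M\"obius map we mean a map
\be
z\mapsto e^{i\beta}T_w(z),\qquad T_w(z)=\frac{z-w}{1-\bar w z},\qquad |w|<1 .
\ee
These maps form a group that preserves the unit circle and the unit disc. The
following facts are known \cite{DE,MMS}. We include the short proofs.

\begin{lemma}\label{centre}
(i) For $n\ge3$ distinct points $z_I$ on the unit circle there is exactly one
$w$ in the open disc with $\sum_I T_w(z_I)=0$. We call it their centre. If $M$
is a M\"obius map, the centre of the points $M(z_I)$ is $M(w)$.

(ii) For locally bounded $\omega(t)\in\mathbb R$ and $f(t)\in\mathbb C$, the
flow of
\be
\dot z=-i\omega z-\tfrac{i}{2}\,(f+\bar f z^2) \label{riccati}
\ee
on the closed disc consists of M\"obius maps.
\end{lemma}

\begin{proof}
(i) Let $F(w)=\sum_I\log[\,|z_I-w|^2/(1-|w|^2)]$. As $w$ tends to a point of the
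circle, all terms but at most one grow like $-\log(1-|w|)$. The remaining one is
at least $\log(1-|w|)-\log2$. Hence $F\to\infty$, and $F$ has a minimum in the
disc. Since $\partial F/\partial\bar w=-\sum_I T_w(z_I)/(1-|w|^2)$, the minimum
is a solution.

The map $T_{M(w)}\circ M\circ T_w^{-1}$ fixes $0$ and so is a rotation.
Therefore $M$ carries solutions to solutions. If there were two solutions, we
could move them to $0$ and to some $r\in(0,1)$. But
\be
\mathrm{Re}\,[T_r(e^{i\theta})-e^{i\theta}]
=-\frac{2r\sin^2\theta}{|1-re^{i\theta}|^2},
\ee
so all the points would be $\pm1$, contrary to assumption.

(ii) Put $z=u_1/u_2$, with $2\dot u_1=-i\omega u_1-ifu_2$ and
$2\dot u_2=i\bar f u_1+i\omega u_2$. This gives (\ref{riccati}), and the
generator of the linear system lies in $su(1,1)$.
\end{proof}

Let $w_a$ be the centre of class $a$. We define the {\it amplitudes}, the
{\it spreads} and the {\it state vector} by
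\be
A_a=\sqrt{n_a}\,w_a,\qquad \Delta_a=n_a-|A_a|^2,\qquad
\Delta=\sum_a\Delta_a=N-|A|^2,\qquad \psi=\frac{A}{|A|}. \label{defs}
\ee
These are all functions of the beables $(a_I,z_I)$. They satisfy
\be
\frac{n_a}{N}=\Big(1-\frac{\Delta}{N}\Big)|\psi_a|^2+\frac{\Delta_a}{N}.
\label{mixture}
\ee
A configuration is {\it admissible} if every class has at least three members,
the phases within each class are distinct, and
\be
\Delta_a>3\ \ \mbox{for all }a,\qquad KP\le\Delta<N .
\ee
This forces $n_a\ge4$.

\subsection{Dynamics}

We need two elementary operations. In both, $\alpha$ and $\beta$ denote fresh,
uniformly distributed angles.

A {\it recoil} of a class with centre $w'$ to a target $w^*$ replaces each of
its phases by
\be
z_I\to T_{w^*}^{-1}\big(e^{i\beta}\,T_{w'}(z_I)\big), \label{recoil}
\ee
with one $\beta$ for the whole class. This is a uniformly random choice among
the M\"obius maps taking $w'$ to $w^*$. The new centre is $w^*$.

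In a {\it transfer} from $b$ to $a$, one member of class $b$ takes the value $a$
and the phase $T_{w_a}^{-1}(e^{i\alpha})$. This is an imperfect copy of the
phase of class $a$, which becomes exact as $|w_a|\to1$. Each of the classes
$c=a,b$ then recoils to the target
$A_c^{\rm old}/\sqrt{n_c^{\rm new}}$. Thus a transfer has the effect
\be
A\to A,\qquad \Delta_a\to\Delta_a+1,\qquad \Delta_b\to\Delta_b-1 .
\label{transfer}
\ee
If $\Delta_b>3$ beforehand, class $b$ keeps at least three members and its
target lies in the open disc, so the operation is well defined. The phases in
each class remain distinct with probability one.

The evolution rules are these.

\begin{itemize}
\item {\bf Phase rule.} Between events, a member of class $a$ obeys
\be
\dot\phi_I=H_{aa}+\mathrm{Re}(\bar z_I f_a),\qquad
f_a=\frac{2(h_a-\bar h_a w_a^2)}{1-|w_a|^4}, \label{phase}
\ee
where
\be
h_a=\sum_{b\ne a}\sqrt{\frac{n_b}{n_a}}\,H_{ab}w_b+igw_a,\qquad
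g=\frac{\gamma}{2}\,\frac{\Delta-KP}{N-\Delta}.
\ee

\item {\bf Copy rule.} Each member of class $b$ is transferred to class $a\ne b$
at the rate ${\cal J}_{ab}^+/n_b$, where $x^+=\max(x,0)$ and
\be
{\cal J}_{ab}=2\,\mathrm{Im}(\bar A_aH_{ab}A_b)=-{\cal J}_{ba}.
\ee

\item {\bf Replenishment rule.} Whenever some $\Delta_a\le3$, a uniformly chosen
member of the class with the largest spread is transferred to $a$ at once. This
is repeated until all spreads exceed $3$. Ties, and the order in which classes
are served, are decided uniformly at random.

\item {\bf Spontaneous recoil.} Independently of everything else, each class
recoils at rate $\gamma$ with its own centre as target.
\end{itemize}

The rules are symmetric under relabelling of the members.

\subsection{Initial conditions}

Every unit vector $\psi$, with or without nodes, is the state vector of an
admissible configuration. Set $A=\sqrt{N-KP}\,\psi$. Round each of the numbers
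$|A_a|^2+K$ up or down, so that the resulting $n_a$ sum to $N$. Give class $a$
the phases
\be
T_{w_a}^{-1}\big(e^{i\beta_a+2\pi i l/n_a}\big),\qquad l=1,\dots,n_a,\qquad
w_a=A_a/\sqrt{n_a}, \label{polygon}
\ee
with uniform $\beta_a$, and label the members at random. Then $\Delta=KP$ and
$|\Delta_a-K|<1$. We call this the {\it standard preparation} of $\psi$.

To cover inadmissible data, such as empty classes or exactly aligned phases, we
add a start-up rule, used only at $t=0$. For a class to which Lemma \ref{centre}
does not apply, let $w_a$ be the mean of its $z_I$, or zero if it is empty.
Exactly aligned data then give Smolin's
$\psi_a=\sqrt{n_a/N}\,e^{-i\phi_a}$. If the configuration is inadmissible and
$A\ne0$, multiply $A$ by the largest factor in $(0,1]$ that makes $\Delta\ge KP$.
Next apply the replenishment rule to the values and spreads alone, using
(\ref{transfer}). Finally assign the phases (\ref{polygon}). By (\ref{donor})
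below, no donor falls to spread $3$, so at most $4P$ members move. The result is
admissible and has the same $\psi$.

\section{Recovery of the Schr\"odinger equation and the Born rule}

\begin{theorem}\label{main}
Start from any configuration with $A\ne0$. With probability one the rules define
an evolution for all $t\ge0$, with finitely many events in each bounded
interval, and
\be
i\dot\psi=H(t)\psi,\qquad \Delta(t)=KP+(\Delta(0)-KP)e^{-\gamma t}.
\label{schr}
\ee
In every such run and at every time,
\be
\Big\|\frac{n(t)}{N}-|\psi(t)|^2\Big\|_{\TV}\le\frac{\Delta(t)}{N}
\le\frac{KP}{N}+e^{-\gamma t}. \label{born}
\ee
For a standard preparation the term $e^{-\gamma t}$ is absent.
\end{theorem}

\begin{proof}
In terms of $z_I$, the phase rule is (\ref{riccati}) with $\omega=H_{aa}$ and
$f=f_a$. By Lemma \ref{centre} the centre $w_a$ obeys the same equation. The
definition of $f_a$ gives $f_a+\bar f_aw_a^2=2h_a$, so
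$\dot w_a=-iH_{aa}w_a-ih_a$. Multiplying by $\sqrt{n_a}$, we obtain
\be
\dot A=-iHA+gA. \label{Adot}
\ee
Events do not change $A$, so this equation holds across them. It implies
$\dot\Delta=-2g|A|^2=-\gamma(\Delta-KP)$ and $\dot\psi=-iH\psi$, which is
(\ref{schr}). In particular $KP\le\Delta(t)\le\Delta(0)<N$, and $g$ is bounded.

To see that the motion between events exists, solve (\ref{Adot}) and set
$w_a=A_a/\sqrt{n_a}$. While all $\Delta_a\ge3$ we have $|w_a|^2\le1-3/N$, so the
$f_a$ are locally bounded. The M\"obius flow they generate keeps the phases
distinct and has the $w_a$ as centres. It therefore solves (\ref{phase}) up to
the next event.

Next consider a replenishment of class $a$. Since $\Delta_a\le3$ and
$\Delta\ge KP$, the donor $b$ has
\be
\Delta_b\ge\frac{KP-3}{P-1}\ge K+\frac1{P-1}>4. \label{donor}
\ee
The transfer is therefore defined, and it leaves $\Delta_b>3$. Let
$\Phi=\sum_c(\Delta_c-K)^2$. Any transfer from $b$ to $a$ changes $\Phi$ by
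$2(\Delta_a-\Delta_b+1)$. For a replenishment this gives
\be
\delta\Phi\le-2\Big(K-4+\frac1{P-1}\Big)<0. \label{drop}
\ee
On a bounded interval, copy events and spontaneous recoils have bounded rates,
so there are almost surely finitely many. Each changes $\Phi$ by a bounded
amount, and $\Phi$ has a bounded derivative between events. As $\Phi\ge0$,
(\ref{drop}) allows only finitely many replenishments. Hence the evolution
exists for all time.

Finally, (\ref{mixture}) expresses $n/N$ as a mixture of $|\psi|^2$ with the
distribution $\Delta_a/\Delta$, the latter having weight $\Delta/N$. This proves
(\ref{born}).
\end{proof}

The proof never divides by $\psi_a$. At a node $w_a=0$, and
$f_a=2h_a$ is regular.

Equation (\ref{mixture}) also limits signalling. Take a standard preparation of
a system with two noninteracting parts, with a product basis for the beables.
Changing the Hamiltonian of one part leaves the Born distribution of the other
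unchanged. It therefore alters the frequencies of the other by at most $KP/N$.

\subsection{Comparison with the original rules}

Write $w_a=r_ae^{-i\chi_a}$, $H_{ab}=R_{ab}e^{i\delta_{ab}}$ and
$h_a=e^{-i\chi_a}(C_a+iC'_a)$ with $C_a,C'_a$ real. The phase rule becomes
\be
\dot\phi_I=H_{aa}+\frac{2C_a}{1+r_a^2}\cos(\phi_I-\chi_a)
-\frac{2C'_a}{1-r_a^2}\sin(\phi_I-\chi_a),\qquad
C_a=\sum_{b\ne a}\sqrt{\frac{n_b}{n_a}}\,r_bR_{ab}
\cos(\chi_a-\chi_b+\delta_{ab}).
\ee
The copy rate for each pair of members is
\be
\frac{{\cal J}^+_{ab}}{n_an_b}
=\frac{2r_ar_b}{\sqrt{n_an_b}}\,R_{ab}\sin^+(\chi_a-\chi_b+\delta_{ab}).
\ee
Setting $\phi_I=\chi_a$ and then letting all $r_a\to1$ gives the aligned rules
of \cite{Smolin11}, with the factor of two noted in \cite{GA}. The term in
$C'_a$ is new. It narrows or widens a class, which lets $|A_a|$ change between
copy events.

\section{Phase alignment}

Small $\Delta/N$ means that most members belong to classes whose centres lie
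near the unit circle. We now show that the individual phases gather at these
centres, however widely they were spread at the start.

\begin{theorem}\label{align}
For every initial configuration with $A\ne0$ and every $H(t)$,
\be
\E\,\frac1N\sum_I|z_I(t)-w_{a_I}(t)|^2\le\frac{KP}{N}+5e^{-\gamma t}.
\ee
\end{theorem}

\begin{proof}
The history of the values $a_I$, of $A$ and of the event times is governed by
rules that do not involve the angles $\alpha$ and $\beta$. Condition on this
history.

Suppose class $a$ has recoiled by time $t$, and let $\beta$ be the angle of its
last recoil. Its membership has not changed since then. By (\ref{recoil}) and
Lemma \ref{centre}, its phases are $z_I(t)=M(e^{i\beta}\zeta_I)$. Here the
points $\zeta_I$ lie on the circle and are independent of $\beta$, while $M$ is
a M\"obius map fixed by the history, with $M(0)=w_a(t)$. The mean value property
of holomorphic functions gives $\E_\beta z_I=w_a$. Hence
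$\E_\beta|z_I-w_a|^2=1-|w_a|^2$, and the class contributes $\Delta_a$ to the
expected sum.

A class that has not recoiled contributes at most $4n_a(t)$. This requires that
it had no spontaneous recoil, an event of probability $e^{-\gamma t}$ that is
independent of $n_a(t)$. The expected sum is thus at most
$\Delta(t)+4Ne^{-\gamma t}$, and (\ref{schr}) finishes the proof.
\end{proof}

\section{The large ensemble limit}

We now turn from frequencies to the history of one member. Bell's process $Q_t$
starts with distribution $|\psi(0)|^2$ and jumps from $b$ to $a$ at the rate
\be
\sigma_{ab}=\frac{[\,2\,\mathrm{Im}(\bar\psi_aH_{ab}\psi_b)]^+}{|\psi_b|^2}.
\ee
For finite $P$ and constant $H$ it almost surely makes finitely many jumps in
finite time, and it has distribution $|\psi(t)|^2$ for every $t$, even when
there are nodes \cite{GT}. By concatenation the same holds for piecewise
constant $H$.

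\begin{theorem}\label{bell}
Take a standard preparation, piecewise constant $H$ and $K>4$. Let
$\Lambda=\int_0^\tau\sum_{a\ne b}|H_{ab}|\,dt$. The ensemble and Bell's process
can be coupled so that
\be
\Pr\big[a_1(t)\ne Q_t\mbox{ for some }t\le\tau\big]\le
\frac{KP}{N}+\Lambda\sqrt{\frac{KP}{N-KP}}+\frac{\Lambda+1}{K-4}.
\label{path}
\ee
With $K=(N/P)^{1/3}$, this is $O\big((1+\Lambda)(P/N)^{1/3}\big)$ as
$N/P\to\infty$.
\end{theorem}

\begin{proof}
The labels are random, so by (\ref{born}) we can arrange $a_1(0)=Q_0$ except
with probability $KP/N$. The copy rate of a member of class $b$ is
$\sigma_{ab}(1-\Delta_b/n_b)$. As long as member $1$ and $Q$ have agreed, let
member $1$ follow each jump of $Q$ out of $b$ with probability
$1-\Delta_b/n_b$. All other events use independent randomness, as does member
$1$ after the first disagreement. Both processes then have the correct rates.
They can separate only through a refused jump or a replenishment that moves
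member $1$.

Since $n_b=\Delta_b+|A_b|^2\ge2\sqrt{\Delta_b}\,|A_b|$ and $\Delta_b\le KP$,
\be
\frac{\Delta_b}{n_b}\le\frac{1}{2|\psi_b|}\sqrt{\frac{KP}{N-KP}} .
\ee
The mean rate of jumps of $Q$ from $b$ to $a$ is
$|\psi_b|^2\sigma_{ab}\le2|H_{ab}||\psi_b|$. Multiplying, summing and
integrating bounds the probability of a refusal by the second term of
(\ref{path}).

Let ${\cal R}$ be the number of replenishments up to time $\tau$. Here $g=0$, so
between events $\dot\Delta_a=-\sum_b{\cal J}_{ab}$. The continuous motion and
the copy events together change $\Phi$ at the mean rate
\be
-2\sum_{a\ne b}(\Delta_a-K){\cal J}_{ab}
+2\sum_{a\ne b}{\cal J}_{ab}^+(\Delta_a-\Delta_b+1)
=2\sum_{a\ne b}{\cal J}^+_{ab}\le2N\sum_{a\ne b}|H_{ab}|,
\ee
where we used ${\cal J}^+_{ab}-{\cal J}^+_{ba}={\cal J}_{ab}$. With
$\Phi(0)\le P$ and (\ref{drop}), this gives
\be
0\le\E\,\Phi(\tau)\le P+2N\Lambda-2(K-4)\,\E{\cal R}.
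\ee
By symmetry, member $1$ is moved in a replenishment with probability at most
$\E{\cal R}/N$. This is at most the third term of (\ref{path}).
\end{proof}

\section{Limits on the accuracy of a real ensemble}

\subsection{The general setting}

Consider any theory of $N$ members, each holding one of $P$ values. Its complete
state $\lambda$ lies in a standard Borel space and determines the $n_a$. The
state may contain any further variables. An experimenter can apply two kinds of
operation.

\begin{itemize}
\item A unitary $U$, by running some Hamiltonian that generates it.
\item A {\it kick} $D_\theta=\mathrm{diag}(e^{-i\theta_1},\dots,e^{-i\theta_P})$,
which is the limit of a short, strong potential.
\end{itemize}

The theory assigns to each operation a Markov transition kernel on $\lambda$,
depending measurably on $U$ or $\theta$. Fix an initial quantum state and any
initial distribution for $\lambda$. An experiment of length $k$ is a sequence
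$U_1,\theta_1,\dots,U_{k-1},\theta_{k-1},U_k$. Call the final quantum state
$\psi_k$ and the final state of the theory $\lambda_k$. The worst case error is
\be
\epsilon_k=\sup_{\rm experiments}
\Big\|\,\E\,\frac{n(\lambda_k)}{N}-|\psi_k|^2\Big\|_{\TV}. \label{eps}
\ee
The frequencies are averaged over runs before the comparison, so rounding to
multiples of $1/N$ gives no lower bound on $\epsilon_k$. Indeed Bell's theory,
which has a separate wavefunction, achieves $\epsilon_k=0$ with $N=1$. The
following condition expresses the absence of such a wavefunction.

\medskip
\noindent{\bf No empty waves.} The distribution of the state after a kick
applied to $\lambda$ depends only on those $\theta_a$ for which
$n_a(\lambda)>0$.
\medskip

In Smolin's rules and in ours, a kick acts by
$\phi_I\to\phi_I+\theta_{a_I}$, so the condition holds. In our model it sends
$A$ to $D_\theta A$ and preserves the spreads. Theorem \ref{main} therefore
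gives $\epsilon_k\le4P/N$ for all $k$, for a standard preparation with $K=4$.

\begin{theorem}\label{lower}
Every theory without empty waves has
\be
\liminf_{k\to\infty}\epsilon_k\ge\frac{P-1}{\max(N,P)} .
\ee
For every $N$ and $P$, some theory without empty waves attains this value.
\end{theorem}

For $N>4P$ our rules are thus within a factor $4P/(P-1)$ of the best theory with
unrestricted beables. For $N\le4P$ no theory without empty waves has a limiting
error below $1/8$.

Call a theory {\it exactly aligned} if $\lambda=(x,\phi)$, where $x$ takes at
most $L$ values and determines the $n_a$, and $\phi$ consists of one phase for
each occupied value. A kick is required to fix $x$ and to send $\phi_a$ to
$\phi_a+\theta_a$. The kernels for the unitaries are arbitrary. With $x=(n_a)$,
this covers Smolin's aligned rules. It also covers repairs of them by spectator
members or by corrections at small $n_a$, provided these preserve alignment and
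the action of kicks.

\begin{theorem}\label{exact}
Every exactly aligned theory has $\liminf_{k\to\infty}\epsilon_k\ge1-1/P$. For
$P=2$,
\be
\epsilon_k\ge\frac16-\frac12\exp\Big(-\frac{k-1}{6L^2}\Big). \label{qubit}
\ee
\end{theorem}

An error of $1-1/P$ is what one gets by ignoring the quantum state and choosing
values uniformly. For a two-level system with $x=(n_1,n_2)$ we have $L=N+1$, so
an error of order one appears within order $N^2$ operations.

\subsection{What the ensemble knows about the quantum state}

Both proofs use a random experiment. Take the $U_k$ to be Haar distributed and
the $\theta_k$ uniform, all independent. Then each $\psi_k$ is uniform on the
unit sphere. Let $\psi_k^+$ and $\lambda_k^+$ be the states just after the kick
$\theta_k$, with $k=0$ denoting the initial states. The idea is that the
information about $\psi$ held in $\lambda$ can only decrease, so the amount lost
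in one step must tend to zero.

Fix an integer $s\ge1$. The symmetric subspace of $(\mathbb C^P)^{\otimes s}$
has dimension $d_s=\binom{s+P-1}{s}$. Let $V$ be the real space of traceless
hermitian operators on it, with $\langle m,m'\rangle=\mathrm{Tr}\,mm'$.
Unitaries act orthogonally on $V$ through conjugation by $U^{\otimes s}$, which
we write as $m\mapsto Um$. Define
\be
v(\psi)=(|\psi\rangle\langle\psi|)^{\otimes s}-\mathbf 1/d_s\in V .
\ee
Then $v(U\psi)=Uv(\psi)$ and $|v|^2=1-1/d_s$. By Schur's lemma, $v$ averages to
zero over the sphere. An operator on the symmetric subspace is determined by its
expectation values in the vectors $\psi^{\otimes s}$. Consequently,
\be
\mbox{for } m\ne0 \mbox{ the function } \psi\mapsto\langle m,v(\psi)\rangle
\mbox{ is not constant.} \label{nonconst}
\ee

Set
\be
m_k=\E[v(\psi_k^+)\,|\,\lambda_k^+],\qquad \mu_k=U_km_{k-1}.
\ee
Let ${\cal F}_k$ be generated by
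$(\lambda_{k-1}^+,U_k,\lambda_k,\theta_k,\lambda_k^+)$. Given $\lambda_{k-1}^+$,
the other four variables are independent of $\psi_{k-1}^+$. Therefore
\be
\E[v(\psi_k)\,|\,{\cal F}_k]=\mu_k,\qquad
m_k=\E[D_{\theta_k}\mu_k\,|\,\lambda_k^+]. \label{cond}
\ee
Conditional expectation is an orthogonal projection, so the loss in step $k$ is
\be
\ell_k:=\E|m_{k-1}|^2-\E|m_k|^2=\E|D_{\theta_k}\mu_k-m_k|^2\ge0 .
\label{loss}
\ee
The $\ell_k$ sum to at most $1$, and hence $\ell_k\to0$.

To relate this to the error, let $e_b$ be the basis vectors and introduce the
nonnegative weights
\be
W_b=d_s|\langle e_b|\psi_k\rangle|^{2s}=1+d_s\langle v(e_b),v(\psi_k)\rangle .
\ee
They obey $\E W_b=1$ and
$\E[W_b|\langle e_b|\psi_k\rangle|^2]=d_s/d_{s+1}=(s+1)/(s+P)$. Conditioning on
the experiment and using (\ref{eps}), we find
\be
S_k:=\frac1P\sum_b\E\Big[W_b\,\frac{n_b(\lambda_k)}{N}\Big]
\ge\frac{s+1}{s+P}-\epsilon_k . \label{score}
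\ee
On the other hand, (\ref{cond}) shows that every bounded
${\cal F}_k$-measurable $X$ satisfies
\be
\big|\E[W_bX]-\E X\big|\le d_s\,\E\big[|\mu_k|\,|X|\big]. \label{decouple}
\ee
It remains to bound $S_k$ from above.

\subsection{The cost of keeping every value occupied}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $B_k$ be the event that some value is empty in $\lambda_k$. Let $\Pi_a$ be
the orthogonal projection on $V$ obtained by averaging over the phase of $e_a$,
and put $q(m)=\min_a|m-\Pi_am|^2$.

On $B_k$, let $a$ be the first empty value. There are no empty waves, so the
$a$th component of $\theta_k$ is still uniform when all the other variables
generating ${\cal F}_k$ are given. These variables fix $\mu_k$ and $m_k$. The
variance of $D_{\theta_k}\mu_k$ over that component is
$|\mu_k-\Pi_a\mu_k|^2$. Thus (\ref{loss}) gives
\be
\ell_k\ge\E[1_{B_k}\,q(\mu_k)]. \label{lossq}
\ee

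We claim that $q(Um)>0$ for almost every $U$ if $m\ne0$. The function
$U\mapsto|Um-\Pi_aUm|^2$ is real analytic on the connected group $U(P)$. It
therefore vanishes either on a null set or everywhere. In the second case $m$ is
invariant under $\exp(-i\vartheta|\chi\rangle\langle\chi|)$ for every unit
vector $\chi$ and every angle $\vartheta$. By the spectral theorem these
operators generate $U(P)$, which contradicts (\ref{nonconst}). This proves the
claim.

For each unit vector $m$, the mean $\E_U[\eta/(\eta+q(Um))]$ therefore decreases
to zero as $\eta\downarrow0$. It is continuous in $m$. By Dini's theorem its
maximum $G(\eta)$ over the unit sphere of $V$ also tends to zero.

Now apply the inequality $1\le y/\eta+\eta/(\eta+y)$ with
$y=q(\mu_k/|\mu_k|)$ wherever $\mu_k\neq0$, and multiply by
$1_{B_k}|\mu_k|^2\le1$. Using (\ref{lossq}) and the independence of $U_k$ and
$m_{k-1}$, we get
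\be
\E[1_{B_k}|\mu_k|^2]\le\frac{\ell_k}{\eta}+G(\eta).
\ee
Letting $k\to\infty$ and then $\eta\to0$ shows that
$\E[1_{B_k}|\mu_k|]\to0$. In the long run, the ensemble either occupies every
value or has lost its information about $\psi$.

Outside $B_k$ every value is occupied, so $n_b\le N-(P-1)$. We use this there,
and we apply (\ref{decouple}) with $X=1_{B_k}n_b/N$ and with $X=1_{B_k}$. Since
$\sum_bn_b=N$ and $\E W_b=1$,
\be
S_k\le\frac{\Pr(B_k)}{P}
+\big(1-\Pr(B_k)\big)\Big(1-\frac{P-1}{N}\Big)+o(1).
\ee
If $N<P$ then $\Pr(B_k)=1$. If $N\ge P$ then $1/P\le1-(P-1)/N$. In both cases
\be
\limsup_k S_k\le1-\frac{P-1}{\max(N,P)}.
\ee
Combining this with (\ref{score}) and letting $s\to\infty$ proves the bound.

For $N<P$ the bound is attained by choosing all values uniformly at random. For
$N\ge P$, let $\lambda$ include $\psi$, keep one member at each value, and draw
the others from $|\psi|^2$ after each unitary. No value is ever empty, so the
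condition on kicks holds. The mean frequencies are $(1-P/N)|\psi_a|^2+1/N$, and
the error is at most $(P-1)/N$.
\end{proof}

\subsection{The failure of exact alignment}

\begin{proof}[Proof of Theorem \ref{exact}]
The unit vector $u=v(e_1)/|v(e_1)|$ is invariant under kicks. Given the discrete
part $x_k$ of $\lambda_k$, the phases after the kick are uniform and independent
of $\mu_k$. So (\ref{cond}) gives
\be
\langle m_k,u\rangle=\E[\langle\mu_k,u\rangle\,|\,x_k].
\ee
This lies in a nonrandom set $Y_k$ of at most $L$ numbers. Define
\be
c=\inf_{|m|=1,\ |Y|\le L}\ \E_U\,
\mathrm{dist}\big(\langle Um,u\rangle,Y\big)^2 .
\ee
We may restrict $Y$ to $[-1,1]$, so the infimum is attained by compactness. By
(\ref{nonconst}), the continuous function $U\mapsto\langle Um,u\rangle$ is not
constant. Its range is therefore an interval, which no finite set contains.
Hence $c>0$.

Keeping only the component along $u$ in (\ref{loss}), and rescaling, we find
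\be
\ell_k\ge\E\,\mathrm{dist}\big(\langle U_km_{k-1},u\rangle,Y_k\big)^2
\ge c\,\E|m_{k-1}|^2 .
\ee
It follows that $\E|\mu_k|^2\le(1-1/d_s)(1-c)^{k-1}$. By (\ref{decouple}),
$S_k\to1/P$. The first claim follows from (\ref{score}) on letting $s\to\infty$.

For $P=2$ take $s=1$. Then $V=\mathbb R^3$, and $\langle Um,u\rangle$ is uniform
on $[-1,1]$. The best set $Y$ consists of the midpoints of $L$ equal intervals,
which gives $c=1/(3L^2)$. Since $v(e_2)=-v(e_1)$ and $|v|^2=1/2$,
\be
S_k=\frac12+\E\Big[\langle v(e_1),\mu_k\rangle\frac{n_1-n_2}{N}\Big]
\le\frac12+\frac12(1-c)^{(k-1)/2}.
\ee
Comparing this with $S_k\ge\frac23-\epsilon_k$ yields (\ref{qubit}).
\end{proof}

This does not conflict with \cite{Smolin11,GA}, where the populations are made
continuous first. It shows that, for exactly aligned phases, the large $N$ limit
cannot be uniform in the length of the experiment.

\section{Questions that remain open}

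\begin{itemize}
\item Is there a principle behind the rules? Like the original ones, they were
chosen to yield the Schr\"odinger equation. They are also less simple. They
depend on the centres of the classes rather than on sums over pairs, and the
relaxation singles out a direction of time.

\item Can replenishment be made local? At present it may move a member between
values that $H$ does not connect. Theorem \ref{bell} shows that this is rare for
large $K$, whereas the best bound on frequencies has $K=4$. We do not know
whether both advantages can be had together.

\item Can Smolin's beables alone attain $(P-1)/N$? The theory that attains it in
Theorem \ref{lower} carries extra variables.

\item How long must an experiment be to reveal the error of Theorem \ref{lower}?
The proof gives no rate. A rate would matter for tests, because for a register
of $\nu$ qubits the theorem demands of order $2^\nu$ copies.

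\item Which systems belong to one ensemble? We have taken the ensemble and the
beable basis as given. The conceptual questions in \cite{Smolin11} about
preparation, composite systems and simultaneity are not addressed here.
\end{itemize}

\section{Conclusions}

A finite ensemble whose members carry only a value and a phase can follow the
Schr\"odinger equation exactly, through nodes and from unaligned initial data.
Its relative frequencies settle to within $4P/N$ of the Born rule and stay
there. Up to a constant factor, no theory without empty waves does better.

The two lower bounds account for the main features of the construction. Every
value must stay occupied, since a potential acting on an empty value goes
unrecorded. The phases cannot be exactly aligned, since integer occupation
numbers cannot retain the moduli of the amplitudes. A few extra members for each
value, together with a small spread in the phases, meet both requirements.

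\end{document}
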